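# Which invariance axioms have the "almost implies near" property?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many axioms of decision theory require a ranking to survive when the alternatives are rescaled, shifted, delayed or mixed. We ask when a preference that almost satisfies such an axiom must be near one that satisfies it exactly. For reversible transformations we give a complete answer. If they form an amenable group, violations of size $\varepsilon$ place the preference within $\varepsilon$ of an exactly invariant one. The bound is sharp, holds on every domain, and needs no continuity or normalization. We characterize algebraically the groups for which this bound holds, and show that every other group admits no nontrivial bound. For a class of irreversible axioms that includes independence, we obtain bounds that do not depend on the number of prizes or states. Koopmans' stationarity axiom, in contrast, fails the property completely.

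## 1 Introduction

We study when the approximate satisfaction of an axiom justifies using the exact model. Chambers and Echenique (2025) show, for several models of risk, uncertainty and time, that behavior which almost satisfies an axiom has a utility near one that satisfies it. Each of their results has its own normalization and its own bound. They close by asking about the scope of the phenomenon.

We address that question for *invariance axioms*. Such an axiom names a family of transformations $g$, and requires that $x$ be preferred to $y$ exactly when $gx$ is preferred to $gy$. Homotheticity, quasilinearity, constant risk aversion, anonymity, stationarity and independence all take this form. So does any combination of them. Our relaxed axiom allows a ranking to be reversed, but only when the two alternatives are within $\varepsilon$ of each other in utility.

The main results concern reversible transformations, which form a group.

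First, almost implies near for every amenable group (Theorem 1). This class includes the abelian, solvable and finite groups, and all groups built from them by extensions. An $\varepsilon$-invariant preference is within $\varepsilon$ of an invariant one, whatever the domain of choice. The nearby preference is built from ordinal information alone, so the same one serves for every normalization of utility.

Second, we find the exact boundary (Theorem 3). Either the bound $\varepsilon$ holds on all domains, or arbitrarily small violations can leave a preference as far from the theory as it could possibly be. An algebraic condition on the group decides which case obtains. With one kind of exception, the condition is that Cauchy's functional equation be stable on certain subgroups. The equation that drives several proofs of Chambers and Echenique thus governs the whole class.

We then turn to irreversible transformations. Almost implies near for continuous preferences when the transformations come from a connected solvable Lie group (Theorem 4). This covers independence and certainty independence. We also obtain dimension-free approximations by expected and discounted utility (Corollaries 6 and 7). For the stationarity axiom of Koopmans (1960), however, almost does not imply near (Theorem 8).

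**Related literature.** The phrase "almost implies near" is due to Anderson (1986). Hyers (1941) proved that Cauchy's equation is stable. See Forti (1987) for amenable groups, and Kazhdan (1982) for unitary representations. Those results use the linear structure of the target space. Theorem 1 is an ordinal counterpart, in which nothing is assumed about how a transformation acts on utility levels. The closest nonlinear results concern the translation equation and flows on an interval (Mach and Moszner, 2006; Chudziak, 2012; Moszner and Przebieracz, 2015).

The framework of invariance axioms is that of Caradonna and Chambers (2024), who study exact rationalization; see also Demuynck (2009). When the transformations commute, their Theorem 1 extends any relation whose transformed comparisons are acyclic to an invariant preference. For commuting families, almost implies near follows at once, with bound $\varepsilon/2$. Our contribution is the noncommutative case, in which such an extension need not exist.

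Ben Simon and Hartnick (2011) obtain quasimorphisms from actions on partial orders that are nearly total, given a height function that the group nearly preserves. We use their idea, but must construct the height function, and then recover a complete invariant order from it. Theorem 4 is modeled on Lawson's (1987) theorem that maximal semigroups with interior in connected solvable Lie groups are total. Theorem 5 combines the cone method of Dubra, Maccheroni and Ok (2004) with the eigenvector argument of Krein and Rutman (1948).

## 2 Motivation

A planner ranks pairs $x\in\mathbf R^2$ of individual utilities. She would like her ranking to depend neither on the units of each utility nor on the individuals' names. The relevant group $G$ is generated by the maps
$$(x_1,x_2)\mapsto(a_1x_1+b_1,\;a_2x_2+b_2),\qquad a_1,a_2>0,$$
and the swap of coordinates. It is solvable but not commutative.

A version of Arrow's theorem (see Sen, 1970) says that the only invariant preference is total indifference. Indeed, invariance under the swap forces $(1,0)\sim(0,1)$. Say that two points *cross* if the individuals rank them strictly and oppositely. Every crossing pair is an image of the pair above, and so is indifferent. All points close to a given point cross a common point. Indifference classes are therefore open, and there is only one.

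The natural way to repair an almost invariant preference is to keep the strict rankings that no transformation reverses, and complete them. Here that is impossible. A Paretian planner never reverses a Pareto ranking, yet no invariant preference keeps such a ranking strict.

Almost implies near nonetheless. Theorem 1 says that if the planner's reversals have size at most $\varepsilon$, then her utility is within $\varepsilon$ of a constant. No better bound is possible. For small $\eta>0$, let her utility be
$$u(x)=\tanh\big(\operatorname{median}\{x_1,x_2,0\}\big)+\eta\tanh(x_1+x_2).$$
If $u(x)>u(y)+1+2\eta$, then $x\gg0\gg y$, and no element of $G$ reverses the ranking. So reversals have size at most $1+2\eta$, while the distance from $u$ to the constants is $1+\eta$.

## 3 Model and results

### 3.1 Basic definitions and notation

A ***preference*** on a set $X$ is a complete and transitive relation $\succeq$. A ***scale*** for $\succeq$ is a function $u:X\to\mathbf R$ such that $x\succeq y$ implies $u(x)\ge u(y)$. Every utility representation is a scale.

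Let $M$ be a family of maps from $X$ to $X$ that contains the identity and is closed under composition. A preference is ***invariant*** if $x\succeq y\iff gx\succeq gy$ for all $g\in M$. Given a scale $u$ and $\varepsilon\ge0$, we relax this axiom as follows.

**$\varepsilon$-Invariance:** if $u(x)>u(y)+\varepsilon$, then $gx\succ gy$ for all $g\in M$.

The axiom is ***reversible*** if $M$ is a group $G$ acting on $X$. In that case $\varepsilon$-invariance is equivalent to
$$x\succeq y\ \Longrightarrow\ u(gx)\ge u(gy)-\varepsilon\quad\text{for all }g\in G.$$
If $u$ is a certainty equivalent, this says that no reversal is worth more than $\varepsilon$ dollars.

The ***distance to the theory*** is
$$\delta(u)=\inf\{\|u-v\|_\infty : v\text{ is a scale for some invariant preference}\}.$$
Total indifference is always invariant, so $\delta(u)\le1/2$ whenever $u$ takes values in $[0,1]$. Equality means that no invariant preference does better than total indifference.

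### 3.2 Amenable groups

A group is ***amenable*** if it carries a finitely additive probability, defined on all subsets, that is invariant under left multiplication. The following axioms have amenable groups.

1. Homotheticity, quasilinearity with unbounded transfers, and stationarity of dated rewards with dates in $\mathbf R$. These groups are abelian.
2. Certainty independence for real-valued acts, and constant absolute and relative risk aversion imposed together. The group consists of the maps $x\mapsto ax+b$ with $a>0$.
3. The cardinal invariance axioms of welfare economics for a finite population, with or without anonymity.
4. Finite anonymity together with shift invariance, for doubly infinite utility streams.

**Theorem 1.** *Let an amenable group $G$ act on $X$, and let $\succeq$ be any preference on $X$. There is an invariant preference $\succeq^*$ such that:*

1. *If $gx\succeq gy$ for all $g\in G$, then $x\succeq^*y$.*
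2. *If $x\succeq^*y$, then there are $z\in X$ and $g,h\in G$ with $gx\succeq gz$ and $hz\succeq hy$.*
3. *Whenever $\succeq$ is $\varepsilon$-invariant for a scale $u$, the preference $\succeq^*$ has a scale $v$ with $\|u-v\|_\infty\le\varepsilon$.*
4. *If $\succeq$ has a utility representation, then so does $\succeq^*$. For any $\eta>0$, the function $v$ in (3) can then be taken to represent $\succeq^*$, with $\|u-v\|_\infty\le\varepsilon+\eta$.*

All proofs are in Section 7. The example of Section 2 shows that $\varepsilon$ in (3) cannot be replaced by $c\varepsilon$ for any $c<1$.

Statements (1) and (2) are ordinal. Think of each $g$ as a way of framing a choice. By (1), $\succeq^*$ respects every weak ranking that the agent makes in all frames, in the spirit of Bernheim and Rangel (2009). In particular, it inherits weak monotonicity with respect to any invariant dominance order. By (2), each ranking of $\succeq^*$ is backed by just two of the agent's own choices. We do not claim that $\succeq^*$ is continuous.

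There is also a converse. An ***$\varepsilon$-cycle*** is a sequence $x_0,\dots,x_n=x_0$, with $n\ge1$, together with $g_1,\dots,g_n\in G$ such that $u(g_ix_{i-1})>u(g_ix_i)+\varepsilon$ for all $i$. An $\varepsilon$-invariant preference has no $\varepsilon$-cycle. Let $\varepsilon^*(u)$ be the infimum of the $\varepsilon\ge0$ for which there is none.

**Corollary 2.** *If $G$ is amenable, then $\tfrac12\varepsilon^*(u)\le\delta(u)\le\varepsilon^*(u)$ for every $u:X\to\mathbf R$.*

### 3.3 The scope of the phenomenon

A ***quasimorphism*** on a group $H$ is a function $\varphi:H\to\mathbf R$ such that $\varphi(gh)-\varphi(g)-\varphi(h)$ is bounded and $\varphi(h^n)=n\varphi(h)$ for all $n\in\mathbf Z$. (These are often called homogeneous quasimorphisms.) Cauchy's equation is stable on $H$ exactly when every quasimorphism is a homomorphism.

Call $\varphi$ ***orderable*** if $H$ has a preference, invariant under left multiplication, in which $\varphi(h)>0$ implies $h\succ1$. Homomorphisms are orderable. So is Poincaré's translation number $\lim_n h^n(0)/n$, on a group of increasing homeomorphisms of $\mathbf R$ that commute with $t\mapsto t+1$.

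A subgroup $H\subseteq G$ is ***relatively convex*** if $G/H$ has a $G$-invariant linear order. The group $G$ itself always qualifies.

**Theorem 3.** *For a group $G$, the following are equivalent.*

1. *Statements (1)–(3) of Theorem 1 hold for every action of $G$ and every preference.*
2. *There is $\varepsilon>0$ such that, for every action of $G$, $\delta(u)<1/2$ whenever a preference is $\varepsilon$-invariant for a scale $u$ with values in $[0,1]$.*
3. *On each relatively convex subgroup of $G$, either every quasimorphism is a homomorphism, or every quasimorphism is a multiple of a single orderable one.*

Statement (2) is the weakest nontrivial uniform guarantee, and it already implies $\delta(u)\le\varepsilon$. There are no groups with an intermediate rate such as $\sqrt\varepsilon$.

**Remark.** The free group on two generators fails (3). It has two independent homomorphisms, and also quasimorphisms that are not homomorphisms (Brooks, 1981). Amenability is not necessary, however. The group of all permutations of an infinite set is not amenable, but each of its elements is a product of two involutions. It therefore has no proper relatively convex subgroup and no nonzero quasimorphism, and it satisfies (3).

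## 4 Irreversible axioms: risk and uncertainty

Mixing with a fixed lottery cannot be undone within the simplex, and Theorem 1 does not carry over to such transformations. To see this, restrict the planner of Section 2 to
$$X=\{x\in(0,1)^2:|x_1-x_2|<\varepsilon\},$$
and let $M$ consist of the elements of $G$ that map $X$ into itself. Each $g\in G$ equals $a^{-1}b$ with $a,b\in M$: take $a$ to be a strong contraction toward the center of $X$. Hence all crossing pairs are again indifferent under any invariant preference, which must be total indifference. The utility $u(x)=(x_1+x_2)/2$ is $\varepsilon$-invariant, because a gap above $\varepsilon$ implies Pareto dominance. Yet $\delta(u)=1/2$.

The group in this example is disconnected. With connectedness and continuity, the result is restored.

**Theorem 4.** *Let a connected solvable Lie group $G$ act continuously on a topological space $Z$, and let $X\subseteq Z$ be open. Suppose that $M\subseteq G$ maps $X$ into itself, and that every element of $G$ equals $a^{-1}b$ for some $a,b\in M$. If a preference on $X$ is $\varepsilon$-invariant for a continuous scale $u$, then $\delta(u)\le\varepsilon/2$.*

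The theorem covers independence for full-support lotteries over finitely many prizes, with $G$ the group of positive dilations and translations. It also covers independence and certainty independence for acts in $(0,1)^d$.

For independence we can allow any convex domain, and identify the approximating utility. We include an affine map $D:X\to X$, which is the identity in this section and a delay in the next.

**Theorem 5.** *Let $X$ be a convex subset of a real vector space. Let $M$ consist of the maps $x\mapsto\alpha D^nx+(1-\alpha)z$, with $\alpha\in(0,1]$, $n\ge0$ and $z\in X$. Suppose that $\succeq$ is $\varepsilon$-invariant for a scale $u$ that is continuous on line segments. Then there are an affine $\ell:X\to\mathbf R$ and $\beta\ge0$ such that:*

1. *$u(x)>u(y)+\varepsilon$ implies $\ell(x)>\ell(y)$.*
2. *If $gx\succeq gy$ for all $g\in M$, then $\ell(x)\ge\ell(y)$.*
3. *$\ell\circ D-\beta\ell$ is constant.*

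Suppose now that $X$ has a dominance order with top $\bar x$ and bottom $\underline x$. The preference is ***monotone*** if dominance implies weak preference. The scale is ***normalized*** if $u(c\bar x+(1-c)\underline x)=c$ for $c\in[0,1]$.

**Corollary 6.** *In Theorem 5, let $D$ be the identity, $\succeq$ monotone, $u$ normalized and $\varepsilon<1$.*

1. *Let $X$ be the set of simple lotteries over an ordered set of prizes with a best and a worst element, under first-order dominance. Then $u$ is within $\varepsilon$ of an expected utility.*
2. *Let $X=[0,1]^S$ for any set $S$ of states, under pointwise dominance. Then $u$ is within $\varepsilon$ of the expectation under some finitely additive probability.*

For $d+1$ prizes, Chambers and Echenique obtain the bounds $d\varepsilon$ and $(d+1)^2\varepsilon$. Their hypotheses differ from ours, so Corollary 6 does not formally strengthen their theorems. They allow an error in the evaluation of the mixtures, while we measure a reversal by the strength of the preference that is reversed. The difference matters. A function on the simplex that is affine up to $\varepsilon$ on every segment can be at distance of order $\varepsilon\log d$ from all affine functions (Brudnyi and Kalton, 2000).

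## 5 Consumption streams

Let $X$ be the set of streams $(x_0,x_1,\dots)$ with values in $[0,1]$, under pointwise dominance. Let $Dx=(0,x_0,x_1,\dots)$. Approximate invariance under delays and mixtures together yields exponential discounting, with a bound that does not depend on patience.

**Corollary 7.** *In Theorem 5, with this $X$ and $D$, let $\succeq$ be monotone and $u$ normalized. Suppose that some stream $(1,\dots,1,0,0,\dots)$ has utility above $\varepsilon$. Then there is $\beta\in[0,1)$ with*
$$\sup_{x\in X}\Big|u(x)-(1-\beta)\sum_{t\ge0}\beta^tx_t\Big|\le\varepsilon .$$

Without independence the picture changes. For a finite sequence $a$, write $ax$ for the stream that begins with $a$ and continues with $x$. Koopmans' ***stationarity*** is invariance under all the maps $x\mapsto ax$.

**Theorem 8.** *For every $\varepsilon>0$ there is a monotone preference on $X$ with a normalized representation $u$, continuous in the product topology, such that for all finite $a,b$ of equal length and all $x,y\in X$:*

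1. *$u(x)>u(y)+\varepsilon$ implies $ax\succ ay$.*
2. *$x\succeq y$ implies $u(ax)\ge u(ay)-\varepsilon$.*
3. *$ax\succeq bx$ implies $u(ay)\ge u(by)-\varepsilon$.*

*Yet $\|u-v\|_\infty\ge1/2$ for every scale $v$ of every stationary preference.*

The preference is almost stationary in both directions, uniformly over delays of every length. It also almost satisfies Koopmans' separability of earlier from later consumption. Still, no discounted utility, and no stationary recursive utility, approximates it better than a constant.

The agent in the proof values consumption that is sustained for two consecutive periods. Her total enjoyment over a finite sequence is additive under concatenation, up to a bounded error at the junction. This is the mechanism behind Brooks' quasimorphisms on free groups.

## 6 Conclusion

For reversible invariance axioms, the algebra of the transformations determines whether almost implies near on all domains. When it does, the error in the model is no larger than the error in the axiom. For irreversible axioms we have given sufficient conditions and counterexamples, but no full classification. Axioms of other forms, such as convexity and the sure-thing principle, lie outside our analysis.

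## 7 Proofs

We use three standard facts (Calegari, 2009, Chapter 2).

- If $|q(gh)-q(g)-q(h)|\le C$ on a group, then $q$ is within $C$ of a quasimorphism.
- Quasimorphisms are invariant under conjugation.
- On an amenable group, and hence on each of its subgroups, every quasimorphism is a homomorphism.

Suppose that $\varphi$ is orderable through $\succeq_H$, and let $C$ bound $|\varphi(gh)-\varphi(g)-\varphi(h)|$. If $h\succeq_Hk$, then $\varphi(h^{-1}k)\le0$. Therefore
$$h\succeq_Hk\ \Longrightarrow\ \varphi(k)\le\varphi(h)+C.\tag{1}$$

We also note that
$$\text{if }x\succeq^*y\text{ implies }u(x)\ge u(y)-2\gamma,\text{ then }\succeq^*\text{ has a scale within }\gamma\text{ of }u.\tag{2}$$
Indeed, take $v(x)=\sup\{u(y):x\succeq^*y\}-\gamma$.

### 7.1 An extension lemma

Let $G$ act on $X$, and let $P$ be an invariant strict partial order. Define three invariant relations:

- $xRy$ if $yPx$ fails.
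- $xQy$ if every $z$ satisfies $xPz$ or $zPy$.
- $xWy$ if $yPz$ implies $xPz$ for every $z$.

The following are immediate. The relation $R$ is reflexive and complete, and $W$ is reflexive and transitive. We have $Q\subseteq P\subseteq W\subseteq R$. Moreover, $xWyQz$ implies $xQz$, and $xPyRz$ implies $xRz$. Finally, $yQx$ fails exactly when $xRzRy$ for some $z$.

**Lemma 9.** *Suppose that every quasimorphism on every relatively convex subgroup of $G$ is orderable. Then there is an invariant preference $\succeq^*$ such that $xWy$ implies $x\succeq^*y$, and $xQy$ implies $x\succ^*y$.*

*Proof.* **Step 1: blocks.** Let $d(x,y)$ be the least $n\ge0$ for which there is a path $x=x_0Rx_1R\cdots Rx_n=y$, with $d(x,y)=\infty$ if there is none. Then $d$ is invariant and satisfies the triangle inequality. The relation $d(x,y)<\infty$ is an invariant preference. Call its indifference classes *blocks*. They are linearly ordered, so the stabilizer of a block is relatively convex.

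Fix a block $Y$ with stabilizer $H$. It suffices to find an $H$-invariant preference on $Y$ with the two required properties. Indeed, we can do this for one block in each $G$-orbit, transport the result to the other blocks by $G$, and rank points of different blocks by the order of the blocks. Since $Q,W\subseteq R$, the resulting preference satisfies the lemma.

If $Y$ contains no pair related by $Q$, we use total indifference on $Y$. Otherwise we proceed as follows.

**Step 2: a height function.** For $x,y\in Y$ let $s(x,y)=d(x,y)-d(y,x)$. We claim that
$$|s(x,y)+s(y,z)+s(z,x)|\le3.\tag{3}$$
By Szpilrajn's theorem, $P$ is contained in the strict part of a linear order $\trianglerighteq$, which need not be invariant. Note that $x\trianglerighteq y$ implies $xRy$. The left side of (3) is symmetric in the three points, so assume $z\trianglerighteq y\trianglerighteq x$. The case $x=z$ is trivial.

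Take a shortest path $x=x_0R\cdots Rx_n=z$. There is $i<n$ with $x_{i+1}\trianglerighteq y\trianglerighteq x_i$. Hence $d(x,y)\le i+2$ and $d(y,z)\le1+n-i$, so
$$0\le d(x,y)+d(y,z)-d(x,z)\le3 .$$
Also $0\le d(z,y)+d(y,x)-d(z,x)\le2$, because $zRyRx$. Subtracting gives (3).

Fix $o\in Y$ and put $f(x)=s(o,x)$. By (3), $|f(y)-f(x)-s(x,y)|\le3$. In particular, on $Y$,
$$xRy\ \Longrightarrow\ f(y)\le f(x)+4.\tag{4}$$
For $h\in H$ we have $s(ho,hx)=f(x)$, and so $|f(hx)-f(ho)-f(x)|\le3$. Thus $h\mapsto f(ho)$ is additive up to $3$. There is therefore a quasimorphism $\varphi$ on $H$ with
$$|f(ho)-\varphi(h)|\le3,\qquad |f(hx)-\varphi(h)-f(x)|\le6.\tag{5}$$

**Step 3: each $Q$-step uses up height.** Suppose that $y_nQy_{n-1}Q\cdots Qy_0$ in $Y$. We claim that
$$n\le f(y_n)-f(y_0)+3.\tag{6}$$
Assume $n\ge1$. We show by induction on $k=1,\dots,n$ that $d(y_0,w)\le k$ implies $y_kPw$. For $k=1$, we have $y_0Rw$, which together with $y_1Qy_0$ gives $y_1Pw$. If $d(y_0,w)\le k+1$, choose $w'$ with $d(y_0,w')\le k$ and $w'Rw$. Then $y_kPw'Rw$, so $y_kRw$, and hence $y_{k+1}Pw$.

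As $P$ is irreflexive, $d(y_0,y_n)\ge n+1$. Since $d(y_n,y_0)\le1$, we get $s(y_0,y_n)\ge n$, which proves (6).

**Step 4: the case in which $\varphi$ is a homomorphism.** Let
$$\tilde f(x)=\sup_{h\in H}\,[f(hx)-\varphi(h)].$$
By (5), $\tilde f\le f+6$. Also $\tilde f(hx)=\tilde f(x)+\varphi(h)$.

Consider the finite sequences in $Y$ that start at $x$ and in which each step is labeled as a $W$-step or a $Q$-step. Let $F(x)$ be the supremum of $n+\tilde f(y)$ over these sequences, where $y$ is the last term and $n$ is the number of $Q$-steps.

Each $W$-step can be absorbed into a later $Q$-step, if there is one. So any such sequence reduces to $n$ consecutive $Q$-steps from $x$ to some $y'$, followed by $y'Wy$. By (4) and (6), $F(x)\le f(x)+13$, and $F$ is finite.

By construction, $xWy$ implies $F(x)\ge F(y)$, and $xQy$ implies $F(x)\ge F(y)+1$. Also $F(hx)=F(x)+\varphi(h)$. The preference represented by $F$ is the one we need.

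**Step 5: the remaining case.** Now $\varphi$ is nonzero, and is orderable through some $\succeq_H$. For $x\in Y$ define
$$B(x)=\{k\in H: h\succeq_Hk\text{ for some }h\in H\text{ with }xP(ho)\}.$$
These are lower sets of $\succeq_H$, so they are nested. We have $B(hx)=hB(x)$, and $xWy$ implies $B(x)\supseteq B(y)$.

If $\varphi(h)<f(x)-7$, then (4) and (5) rule out $(ho)Rx$, so $h\in B(x)$. Conversely, (1), (4) and (5) give $\varphi\le f(x)+7+C$ on $B(x)$. The range of $\varphi$ contains $c\mathbf Z$ for some $c>0$. Therefore
$$B(x)=B(y)\ \Longrightarrow\ f(x)-f(y)\le14+C+c .$$

By (6), the $Q$-chains along which $B$ is constant have bounded length. Let $\rho(x)$ be the greatest length of such a chain descending from $x$. Then $\rho$ is $H$-invariant. When $B(x)=B(y)$, $xWy$ implies $\rho(x)\ge\rho(y)$, and $xQy$ implies $\rho(x)>\rho(y)$. Rank $Y$ by inclusion of the sets $B(x)$, and break ties by $\rho$. This preference is $H$-invariant and has both properties. ∎

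### 7.2 Proof of Theorem 1 and Corollary 2

Let $xPy$ mean that $gx\succ gy$ for all $g\in G$. Then $xRy$ means that $gx\succeq gy$ for some $g$. Since $G$ is amenable, Lemma 9 applies, and yields $\succeq^*$.

If $gx\succeq gy$ for all $g$, then $xWy$, which gives statement 1. If $x\succeq^*y$, then $yQx$ fails, so $xRzRy$ for some $z$. This is statement 2. Under $\varepsilon$-invariance it gives $u(x)\ge u(z)-\varepsilon\ge u(y)-2\varepsilon$. Statement 3 then follows from (2).

For statement 4, let $w$ be a bounded representation of $\succeq$. If $x$ lies in a higher block than $y$, then $xPy$, so $w(x)>w(y)$. The convex hulls $J_Y$ of the sets $w(Y)$ are thus disjoint intervals, ordered as the blocks are.

If $J_Y$ is a point, then $Y$ has no $Q$-pair, and $\succeq^*$ is total indifference on $Y$. Otherwise, Step 4 gives a representation of $\succeq^*$ on $Y$, which we transform increasingly into $J_Y$. Together these define a bounded representation $w^*$ of $\succeq^*$. Adding a small positive multiple of $w^*$ to $v$ turns $v$ into a representation.

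For the corollary, suppose that there is no $\varepsilon$-cycle. Let $P$ be the transitive closure of the relation "$u(gx)>u(gy)+\varepsilon$ for some $g$." It is an invariant strict partial order, and $xRy$ implies $u(x)\ge u(y)-\varepsilon$. Lemma 9 and (2) give $\delta(u)\le\varepsilon$.

Conversely, let $v$ be a scale for an invariant $\succeq^*$, with $\|u-v\|_\infty\le\gamma$. Then $u(gx)>u(gy)+2\gamma$ implies $x\succ^*y$, so there is no $2\gamma$-cycle. ∎

### 7.3 Proof of Theorem 3

**Lemma 10.** *Suppose that every quasimorphism on $H$ is orderable, and that $\varphi$ and $\psi$ are linearly independent quasimorphisms. Then both are homomorphisms.*

*Proof.* Let $\Phi=(\varphi,\psi):H\to\mathbf R^2$. Its range spans $\mathbf R^2$. Fix $g,k\in H$ with $\Phi(k)\ne0$. Take a linear functional $\lambda$ with $\lambda\Phi(k)>0$, and a preference that makes $\lambda\Phi$ orderable.

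By conjugation invariance, $x^{-1}kx\succ1$, and so $kx\succ x$, for all $x\in H$. Induction gives $(gk)^n\succ g^n$. Applying (1) and letting $n\to\infty$, we get $\lambda\Phi(gk)\ge\lambda\Phi(g)$. This holds for every $\lambda$ in an open half-plane, and hence for both directions of its boundary line. So
$$\Phi(gk)-\Phi(g)\in\mathbf R\Phi(k).\tag{7}$$

We claim that
$$\Phi(gk)=\Phi(g)+\Phi(k)\quad\text{whenever }\Phi(k)\notin\mathbf R\Phi(g).\tag{8}$$
If $\Phi(g)\neq0$, apply (7) to $gk$ and to its conjugate $kg$. Then $\Phi(gk)-\Phi(g)-\Phi(k)$ lies in $\mathbf R\Phi(k)\cap\mathbf R\Phi(g)=\{0\}$.

If $\Phi(g)=0$, choose $l$ with $\Phi(l)$ independent of $\Phi(k)$. The previous case gives $\Phi(kl^n)=\Phi(k)+n\Phi(l)$ for $n\ge1$. By (7), there are numbers $t$ and $t_n$ with
$$\Phi(gk)=t\Phi(k),\qquad\Phi(gkl^n)=t_n[\Phi(k)+n\Phi(l)].$$
By (7) again, these two vectors differ by a multiple of $\Phi(l)$, so $t_n=t$. Since $\Phi(gkl^n)-n\Phi(l)$ is bounded in $n$, we get $t=1$. This proves (8).

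By (8), the range of $\Phi$ contains all positive integer combinations of two independent vectors. It is thus not covered by finitely many lines. Given $g,h\in H$, choose $k$ with $\Phi(k)$ outside $\mathbf R\Phi(h)$, $\mathbf R\Phi(gh)$ and $\mathbf R\Phi(g)-\Phi(h)$. Three applications of (8) give
$$\Phi(gh)+\Phi(k)=\Phi(ghk)=\Phi(g)+\Phi(hk)=\Phi(g)+\Phi(h)+\Phi(k).$$
So $\Phi$ is a homomorphism. ∎

We turn to the theorem. Statement 1 implies statement 2, with $\varepsilon=1/4$. Multiples of an orderable quasimorphism are orderable, by reversing the order if needed. So statement 3 implies the hypothesis of Lemma 9, and statement 1 follows as in Section 7.2.

Assume statement 2. Let $\varphi$ be a quasimorphism on a relatively convex subgroup $H$, additive up to $C$. By Lemma 10, it suffices to show that $\varphi$ is orderable.

Let $G$ act on $X=G$ by left multiplication, and fix an invariant linear order on $G/H$. Choose a representative of each coset, with $1$ representing $H$. Write each $x$ as $rh$, with $r$ a representative and $h\in H$. Let $\succeq$ rank points first by their coset and then by $\varphi(h)$.

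Fix $N>2C/\varepsilon$. Set $u=0$ on the cosets below $H$, and $u=1$ on those above. On $H$, set
$$u(h)=\min\{1,\max\{0,\varphi(h)/N\}\}.$$
Then $u$ is a scale for $\succeq$.

Suppose that $x\succeq y$ and $g\in G$. If the cosets differ, then $gx\succ gy$. Otherwise $x=rh$ and $y=rh'$, with $\varphi(h)\ge\varphi(h')$. Write $gr=r'k$, with $r'$ a representative and $k\in H$. Then $\varphi(kh)\ge\varphi(kh')-2C$. In both cases $u(gx)\ge u(gy)-\varepsilon$, so $\succeq$ is $\varepsilon$-invariant.

By statement 2, some invariant $\succeq^*$ has a scale $v$ with $\|u-v\|_\infty<1/2$. Let $\varphi(h)>0$. For large $m$ we have $u(h^m)=1$, while $u(1)=0$. So $h^m\succ^*1$, and invariance gives $h\succ^*1$. Thus $\varphi$ is orderable. ∎

### 7.4 Proof of Theorem 4

**Lemma 11.** *Let a connected solvable Lie group $G$ act on a set $Z$. Let $P$ be an invariant strict partial order such that $\{g:(gx)Py\}$ is open for all $x,y$. Then $P$ is contained in the strict part of an invariant preference.*

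*Proof.* We use induction on $\dim G$. Dimension zero is Szpilrajn's theorem. Otherwise, let $A$ be the closure of the last nontrivial term of the derived series of $G$. It is a connected abelian normal subgroup of positive dimension.

**Step 1: passing to $G/A$.** Write $xTy$ if $(ax)Py$ for some $a\in A$. The relation $T$ is transitive and $G$-invariant, and it depends only on the $A$-orbits of $x$ and $y$. The sets $\{g:(gx)Ty\}$ and $\{g:yT(gx)\}$ are open.

Put $x$ and $y$ in the same *cell* if $y\in Ax$ or $xTyTx$. Call a cell *thick* if its points satisfy $xTx$. The stabilizer of a thick cell containing $x$ is $\{g:(gx)TxT(gx)\}$. This is an open subgroup, and so it equals $G$.

Distinct cells are strictly partially ordered by $T$, and $G/A$ acts on the cells. The openness hypothesis is inherited. Indeed, $(gx)Ty$ can hold with $gx$ and $y$ in the same cell only if that cell is thick, and then it contains $x$ and all of $Gx$.

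By induction, the order on cells extends to an invariant preference. Break its ties by placing thick cells above the others, and ordering thick cells by any fixed linear order. This preserves invariance, since $G$ fixes each thick cell.

If $xPy$ within a cell, that cell is thick. It therefore remains to extend $P$ to a $G$-invariant preference on each thick cell $Y$.

**Step 2: an invariant cone.** For $x\in Y$, the set $S_x=\{a\in A:(ax)Px\}$ is a nonempty open semigroup that excludes the identity. Let $A^*$ be the finite-dimensional space of continuous homomorphisms $A\to\mathbf R$, and put
$$C_x=\{\lambda\in A^*:\lambda\ge0\text{ on }S_x\}.$$
This convex cone is closed. It contains no line, because $S_x$ is open.

It is also nonzero. Write $A=\mathbf R^k\times\mathbf T^l$, and let $S'$ be the projection of $S_x$ on $\mathbf R^k$. Suppose that $0$ lies in the convex hull of $S'$. Since $S'$ is open, the weights can be taken rational, and so $0\in S'$. Then $S_x\cap\mathbf T^l$ is a nonempty open subsemigroup of a compact group. Such a semigroup contains the identity, a contradiction. Separating $0$ from the convex hull of $S'$ gives a nonzero element of $C_x$.

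Given $x,y\in Y$, choose $p,q\in A$ with $(px)Py$ and $(qy)Px$. If $a\in S_x$, then $a^npq\in S_y$ for all $n\ge1$. So every $\lambda\in C_y$ has $\lambda(a)\ge0$. Thus $C_x$ is one cone $C$, independent of $x$. Since $S_{gx}=gS_xg^{-1}$, the conjugation action of $G$ on $A^*$ preserves $C$.

**Step 3: an invariant ray.** This step is classical (see Conze and Guivarc'h, 1974), and we include the argument. Let $V\subseteq A^*$ be an invariant subspace of least dimension with $V\cap C\ne\{0\}$. By the Perron–Frobenius theorem for cones and induction on dimension, any commuting family of linear maps of $V$ that preserve $V\cap C$ has a common eigenvector in that cone.

Suppose that the image of $G$ in $GL(V)$ is not abelian. The last nontrivial term of its derived series is abelian and normal, and by Lie's theorem it consists of unipotent maps. It therefore fixes a nonzero vector of $V\cap C$. Its fixed space is $G$-invariant, and so equals $V$, a contradiction.

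Hence the image is abelian. We obtain a nonzero $\lambda\in C$ and a homomorphism $\chi:G\to(0,\infty)$ with $\lambda(gag^{-1})=\chi(g)\lambda(a)$.

**Step 4: a utility on $Y$.** Fix $o\in Y$. Let $\mathcal F$ be the set of functions $F:Y\to\mathbf R$ such that
$$F(o)=0,\qquad F(ax)=F(x)+\lambda(a)\ \ (a\in A),\qquad xPy\Rightarrow F(x)\ge F(y).$$
For each $x\in Y$ there are $a,b\in A$ with $(ao)Px$ and $(bx)Po$. For any such pair, $ba\in S_o$, so $\lambda(a)\ge-\lambda(b)$. The function $x\mapsto\inf\{\lambda(a):(ao)Px\}$ is therefore finite. After subtracting its value at $o$, it belongs to $\mathcal F$.

Every $F\in\mathcal F$ satisfies $-\lambda(b)\le F(x)\le\lambda(a)$. So $\mathcal F$ is nonempty, convex, and compact under pointwise convergence. The group $G$ acts on $\mathcal F$ on the right, by the continuous affine maps
$$F\mapsto\frac{F\circ g-F(go)}{\chi(g)}.$$
The Markov–Kakutani theorem, applied along the derived series, gives a fixed point $F$. It represents a $G$-invariant preference on $Y$. If $xPy$, then $(ax)Py$ for some $a$ near the identity with $\lambda(a)<0$. Hence $F(x)>F(y)$. ∎

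To prove the theorem, let $P$ be the transitive closure in $Z$ of the set of pairs $(gp,gq)$, where $g\in G$, $p,q\in X$ and $u(p)>u(q)+\varepsilon$. Then $P$ is invariant. It satisfies the openness hypothesis because $X$ is open and $u$ is continuous.

For any $g_1,\dots,g_n\in G$ there is $m\in M$ with $mg_i\in M$ for all $i$. Indeed, given $m$ for the first $n-1$ elements, write $mg_n=a^{-1}b$ and replace $m$ by $am$. Applying such an $m$ to a cycle of pairs $(g_ip_i,g_iq_i)$ would give, by $\varepsilon$-invariance, a cycle of $\succ$ in $X$. So $P$ is irreflexive.

Restrict the preference of Lemma 11 to $X$. It is invariant, and $x\succeq^*y$ implies $u(x)\ge u(y)-\varepsilon$. Now apply (2). ∎

### 7.5 Proof of Theorem 5 and Corollaries 6 and 7

Let $E$ be the span of $X-X$, and let $L:E\to E$ be the linear part of $D$. Let $K$ be the convex cone generated by the differences $x-y$ such that $gx\succeq gy$ for all $g\in M$. Then $LK\subseteq K$.

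If no pair has a utility gap above $\varepsilon$, take $\ell=0$. Otherwise fix $p,q$ with $u(p)>u(q)+\varepsilon$, and put $e=p-q\in K$.

First, $-e\notin K$. If it were, there would be generating pairs $(x_i,y_i)$ and positive weights, summing to one, with
$$\alpha_0p+\sum_i\alpha_ix_i=\alpha_0q+\sum_i\alpha_iy_i .$$
Replace $p$ by $q$, and then each $x_i$ by $y_i$ in turn. The first replacement is strictly worse and the others are weakly worse. So a point is strictly preferred to itself, which is impossible.

Second, for any $x,y\in X$ and small $\eta>0$, the points $(1-\eta)p+\eta x$ and $(1-\eta)q+\eta y$ still have a gap above $\varepsilon$. Every element of $E$ is a nonnegative multiple of some $x-y$. So for each $w\in E$ we have $e+\eta w\in K$ for all small $\eta>0$.

Let $\Lambda$ be the set of linear functionals $\lambda$ on $E$ with $\lambda\ge0$ on $K$ and $\lambda(e)=1$. By the two observations, $w\mapsto\inf\{t:te-w\in K\}$ is finite and sublinear, and any linear functional below it lies in $\Lambda$. So $\Lambda$ is nonempty, by the Hahn–Banach theorem. It is convex, closed and pointwise bounded, and hence compact under pointwise convergence.

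By the Schauder–Tychonoff theorem, the map
$$\lambda\mapsto\frac{\lambda+\lambda\circ L}{1+\lambda(Le)}$$
has a fixed point $\lambda\in\Lambda$. Then $\lambda\circ L=\beta\lambda$, with $\beta=\lambda(Le)\ge0$.

Put $\ell(x)=\lambda(x-q)$. Statements 2 and 3 follow. If $u(x)>u(y)+\varepsilon$, the second observation, applied to the pair $(x,y)$, gives $x-y-\eta e\in K$ for some $\eta>0$. So $\ell(x)>\ell(y)$, which is statement 1.

In the corollaries, $M$ preserves dominance, so $\ell$ is monotone by statement 2. In both we have $\varepsilon<1$, so $\ell(\bar x)>\ell(\underline x)$. Normalize these values to $1$ and $0$. Given $x$, let $c=\ell(x)\in[0,1]$. Then $x$ and $c\bar x+(1-c)\underline x$ have the same value of $\ell$, and statement 1 gives $|u(x)-c|\le\varepsilon$.

An affine function on simple lotteries is an expected utility. A normalized monotone affine function on $[0,1]^S$ is integration against a finitely additive probability. This proves Corollary 6.

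For streams, write $\mathbf 1=(1,1,\dots)$. Since $D0=0$, we have $\ell\circ D=\beta\ell$, and so $\ell(D^n\mathbf 1)=\beta^n$. By hypothesis and statement 1, $1-\beta^n=\ell(\mathbf 1-D^n\mathbf 1)>0$ for some $n$. Hence $\beta<1$. Date $t$ receives weight $\beta^t-\beta^{t+1}$, and the weight $\beta^n$ of the dates from $n$ onward tends to zero. Thus $\ell(x)=(1-\beta)\sum_t\beta^tx_t$. ∎

### 7.6 Proof of Theorem 8

Choose $\beta\in(0,1)$ with $\kappa=\beta^{-4}-1\le\varepsilon/2$. Let $\succeq$ be represented by
$$u(x)=(1-\beta)\sum_{t\ge0}\beta^t\max_{0\le i\le3}\min\{x_{t+i},x_{t+i+1}\}.$$
This function is continuous, monotone and normalized.

Let $a$ have length $n$. In $u(ax)$, the terms with $t\ge n$ sum to $\beta^nu(x)$. The terms with $t<n-4$ depend only on $a$. The remaining terms have total weight at most $\beta^{n-4}-\beta^n=\kappa\beta^n$. Hence
$$u(ax)=c(a)+\beta^nu(x)+r(a,x),\qquad 0\le r(a,x)\le\kappa\beta^n .$$
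Statements 1 and 2 follow with $\kappa$ in place of $\varepsilon$, and statement 3 with $2\kappa$.

The final step is an exchange argument familiar from the study of memoryless strategies (Gimbert and Zielonka, 2005). Let $a=(0,1)$ and $b=(1,0)$, and let
$$s=abab\cdots=(0,1,1,0,0,1,1,0,\dots).$$
Every five consecutive dates of $s$ contain two consecutive ones, so $u(s)=1$. The alternating streams $aaa\cdots$ and $bbb\cdots$ have utility $0$. So $u(a^ns)\to0$ and $u(b^ns)\to0$.

Suppose that a stationary $\succeq^*$ has a scale $v$ with $\|u-v\|_\infty<1/2$. Then $s\succ^*a^ns$ for large $n$. If $as\succeq^*s$, stationarity would give $a^ns\succeq^*s$ for all $n$. So $s\succ^*as$, and likewise $s\succ^*bs$. Prefixing the last comparison with $a$, we obtain
$$s\succ^*as\succ^*abs=s,$$
a contradiction. ∎
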